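\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{probA}{Problem~A}
\newtheorem*{probB}{Problem~B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Logan's problem for all Jacobi parameters]{Logan's problem for Jacobi transforms\\ in the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the generalized Logan problem for the Jacobi transform for all $\alpha>-1$ and $\beta\in\R$. Gorbachev, Ivanov, and Tikhonov treated the range $\alpha\ge\beta\ge-1/2$, where positive definiteness of the extremizer $f_m$ is derived from the positivity of the generalized translation. We show that $f_m$ is always the unique extremizer, and that it is positive definite for every value of the exponential type if and only if
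\[
|\beta|\le\alpha+2m+1,
\]
that is, if and only if the spectral measure has at most $m$ atoms.

We also find the shortest interval that can contain $n$ zeros of a positive definite function with bounded spectrum, and prove that the extremal function is unique. For the Jacobi and Hankel transforms only an upper estimate of its length was known.
\end{abstract}

\maketitle

\section{Introduction}

The generalized Logan problem asks how early an entire function of exponential type can settle to a constant sign, if it is the transform of a measure that is positive near the origin and has a prescribed number of vanishing moments. For the Jacobi transform with $\alpha\ge\beta\ge-1/2$ it was solved by Gorbachev, Ivanov, and Tikhonov \cite{GIT24}. An essential part of their theorem is that the extremizer is positive definite, so that it also solves the problem for measures that are positive everywhere.

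The Jacobi transform has a Plancherel theory for all $\alpha>-1$ and $\beta\in\R$. Two new features appear in this larger range. If $\alpha<-1/2$, the generalized translation is not even bounded in $L^2$. If $|\beta|>\alpha+1$, the spectral measure has atoms, and the translation is again not positive. In this paper we solve the problem in the whole range and find the exact condition on $\alpha$, $\beta$, $m$ under which positive definiteness survives.

\subsection*{Historical background}
The starting point is the following question on the cosine transform.

\begin{probA}
Let $m\in\N$ and $f(\lambda)=\int_0^{2\tau}\cos\lambda t\,d\nu(t)\not\equiv0$, where $\nu\ge0$ near the origin and $\int_0^\infty\lambda^{2k}f(\lambda)\,d\lambda=0$ for $0\le k\le m-2$. How small can $r$ be if $(-1)^{m-1}f(\lambda)\le0$ for $\lambda>r$?
\end{probA}

The answer is $(2m-1)\pi/(2\tau)$. It is due to Logan \cite{Lo83a,Lo83b} for $m=1,2$. All $m$, and the Hankel transform of order $\alpha\ge-1/2$, are covered in \cite{GIT20}; in Euclidean spaces the required positive definiteness had been proved by Cohn and de~Courcy-Ireland \cite{CC18}. Logan-type problems for Sturm--Liouville transforms are studied in \cite{GI17,GIOS18,GI23}. Carneiro, Ismoilov, and Ramos \cite{CIR24} solved a version of the case $m=1$ for a wide class of measures on the real $\lambda$-axis, with the positivity of $\nu$ replaced by a sign condition on the integral of $f$.

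In \cite{GIT20,GIT24} the extremizer is shown to be positive definite by writing its inverse transform as a generalized translate of a nonnegative function. The discrete analogue in \cite{GIT25} assumes the corresponding Krein property. This argument needs a positive translation.

\subsection*{$m$-Logan problem for the Jacobi transform}
Let $\alpha>-1$, $\beta\in\R$, $\rho=\alpha+\beta+1$, and
\[
d\mu(t)=\Delta(t)\,dt,\qquad \Delta(t)=2^{2\rho}(\sinh t)^{2\alpha+1}(\cosh t)^{2\beta+1},\quad t>0 .
\]
Since imaginary values of the usual spectral variable $\lambda$ will occur, we index everything by $z=\lambda^2$. The Jacobi function
\[
\varphi_z(t)=F\Bigl(\frac{\rho+i\lambda}2,\frac{\rho-i\lambda}2;\alpha+1;-\sinh^2t\Bigr)
\]
is entire in $z$ and satisfies $D\varphi_z=z\varphi_z$, $\varphi_z(0)=1$, where $Du=-\Delta^{-1}(\Delta u')'-\rho^2u$. The spectral measure $\sigma$ of $D$ is given by
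\begin{gather*}
\int h\,d\sigma=\frac1{2\pi}\int_0^\infty\frac{h(\lambda^2)}{|c(\lambda)|^{2}}\,d\lambda+\sum_{j=1}^N\frac{h(E_j)}{\|\varphi_{E_j}\|_{L^2(\mu)}^2},\\
c(\lambda)=\frac{2^{\rho-i\lambda}\Gamma(\alpha+1)\Gamma(i\lambda)}{\Gamma((\rho+i\lambda)/2)\,\Gamma((\rho+i\lambda)/2-\beta)},\qquad E_j=-(|\beta|-\alpha+1-2j)^2 .
\end{gather*}
Here $N\ge0$ is the number of $j\in\N$ with $|\beta|-\alpha+1-2j>0$. Thus $N\le m$ exactly when $|\beta|\le\alpha+2m+1$.

For $m\in\N$ and $\tau>0$, let $\mathcal L_m(\tau)$ consist of the functions $f\not\equiv0$ with the following two properties.

\smallbreak
(1) For a finite real measure $\nu$, nonnegative in a neighborhood of the origin,
\begin{equation}\label{rep}
f(z)=\int_{[0,2\tau]}\varphi_z(t)\,d\nu(t).
\end{equation}

(2) For $0\le k\le m-2$, one has $z^kf\in L^1(\sigma)$ and $\int z^kf\,d\sigma=0$.

\smallbreak
The measure $\nu$ is determined by $f$. We call $f$ \emph{positive definite} if $\nu\ge0$, and write $\mathcal L_m^+(\tau)$ for the set of positive definite functions in $\mathcal L_m(\tau)$. Put
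\[
\Lambda_m(f)=\sup\,\{z\in\R\colon(-1)^{m-1}f(z)>0\}.
\]

\begin{probB}
Find
\[
L_m(\tau)=\inf_{f\in\mathcal L_m(\tau)}\Lambda_m(f)\qquad\text{and}\qquad L^+_m(\tau)=\inf_{f\in\mathcal L^+_m(\tau)}\Lambda_m(f).
\]
\end{probB}

Let $z_1(\tau)<z_2(\tau)<\cdots$ be the zeros of $z\mapsto\varphi_z(\tau)$, and set
\[
f_m(z)=\frac{\varphi_z(\tau)^2}{(z_1(\tau)-z)\cdots(z_m(\tau)-z)} .
\]
For $\alpha\ge\beta\ge-1/2$ the numbers $z_k(\tau)$ are positive, $\sqrt{L_m(\tau)}$ is the quantity found in \cite{GIT24}, and $f_m(\lambda^2)$ is a positive multiple of the extremizer given there.

\subsection*{The main results}

\begin{thm}\label{thm-main}
Let $\alpha>-1$, $\beta\in\R$, and $m\in\N$.

\textup{(i)} For every $\tau>0$ we have $L_m(\tau)=z_m(\tau)$, and the extremizers are exactly the positive multiples of $f_m$. Moreover,
\begin{equation}\label{orth}
\int z^kf_m\,d\sigma=0,\quad k=0,\dots,m-1.
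\end{equation}

\textup{(ii)} If $|\beta|\le\alpha+2m+1$, then $f_m$ is positive definite for every $\tau>0$. Hence $L_m^+(\tau)=z_m(\tau)$.

\textup{(iii)} Let $|\beta|>\alpha+2m+1$. Then $f_m$ is positive definite whenever
\[
(|\beta|-\alpha-2)\arcsin(\tanh\tau\tanh2\tau)\le\pi/2 .
\]
For all sufficiently large $\tau$, however, $f_m$ is not positive definite and $L_m^+(\tau)>z_m(\tau)$.
\end{thm}

\begin{rem}
When $\sigma$ has no atoms, the value in (i) is of the same kind as the results of \cite{GI17,GIOS18,GI23,CIR24}. The main novelty is the sharp threshold in (ii) and (iii). Beyond this threshold we do not determine the exact set of $\tau$ for which $f_m$ is positive definite, nor the value of $L_m^+(\tau)$ for large $\tau$.
\end{rem}

To prove (ii), we show that the inverse transform of $f_m(z)/\varphi_z(\tau)$ is $m$ times monotone in the variable $\sinh^2t$, and that the translation remains positive on such functions if $|\beta|\le\alpha+2m+1$.

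The same inverse transform is extremal in a problem on zeros. Let $E=\min\supp\sigma$, so that $E=0$ for $|\beta|\le\alpha+1$, and let $\gamma>0$. Consider the functions
\begin{equation}\label{gclass}
g(t)=\int_{[E,\gamma^2]}\varphi_z(t)\,d\nu(z),\qquad \nu\ge0,\quad 0<g(0)<\infty .
\end{equation}
Denote by $\mathrm L(g,n)$ the $n$-th positive zero of $g$, counted with multiplicity ($+\infty$ if there is none).

\begin{thm}\label{thm-zeros}
Let $\alpha>-1$, $\beta\in\R$, $\psi=\varphi_{\gamma^2}/\varphi_E$, and let $\theta_1<\theta_2<\cdots$ be the positive zeros of $\psi\psi'$. For every $n\in\N$,
\[
\min_g\mathrm L(g,n)=\theta_n,
\]
where $g$ runs over the class \eqref{gclass}. The minimizer is unique up to a positive factor, and it has a zero of multiplicity $n$ at $\theta_n$.
\end{thm}

For the cosine transform this is a theorem of Logan \cite{Lo83c}. The upper estimate $\inf_g\mathrm L(g,n)\le\theta_n$ was obtained in \cite[Section~6]{GIT24} for $\alpha\ge\beta\ge-1/2$, and in \cite{GIT20} for the Hankel transform. We prove the matching lower bound for a general class of weights that includes both cases.

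\subsection*{Structure of the paper}
In Section~\ref{sec-J} we collect facts from Jacobi harmonic analysis, prove a quadrature inequality, and compute the translates of truncated powers. Section~\ref{sec-S} deals with zeros of polynomials in eigenfunctions and contains the multiple monotonicity. Theorem~\ref{thm-main} is proved in Section~\ref{sec-P}, and Theorem~\ref{thm-zeros} in Section~\ref{sec-Z}.

\section{Elements of Jacobi harmonic analysis}\label{sec-J}

Euler's transformation gives $\varphi_z^{(\alpha,\beta)}(t)=(\cosh t)^{-2\beta}\varphi_z^{(\alpha,-\beta)}(t)$, and the two spectral measures differ by a constant factor. So the statements of both theorems are invariant under $\beta\mapsto-\beta$. \emph{From now on we assume $\beta\le0$}, except in the proof of Lemma~\ref{lem-kernel}.

If $\rho\ge0$, then $N=0$, and $\varphi_0>0$ by Pfaff's transformation. If $\rho<0$, then $E_j=-(|\rho|-2j+2)^2$. Since $\varphi_{-\rho^2}\equiv1$, we have $\varphi_E>0$ in both cases.

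\subsection*{Jacobi functions and the Jacobi transform}
We use the following standard estimates. For $0\le t\le T$ and $\lambda\in\mathbb C$ (see \cite[Section~2]{Ko75}),
\begin{equation}\label{bound}
|\varphi_{\lambda^2}(t)|\le C_T(1+|\lambda|)\,e^{t|\mathrm{Im}\,\lambda|}.
\end{equation}
As $|\lambda|\to\infty$ with $\mathrm{Re}\,\lambda\ge0$, uniformly for $t$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{asym}
\varphi_{\lambda^2}(t)=\frac{C(t)}{\lambda^{\alpha+1/2}}\Bigl(\cos\Bigl(\lambda t-\frac{\pi(2\alpha+1)}4\Bigr)+O\bigl(|\lambda|^{-1}e^{t|\mathrm{Im}\,\lambda|}\bigr)\Bigr),
\end{equation}
with a continuous $C(t)>0$ (see \cite{Jo01} and \cite[\S\,15.12(iii)]{DLMF}). By Stirling's formula, $|c(\lambda)|^{-2}\asymp\lambda^{2\alpha+1}$ as $\lambda\to+\infty$. Consequently,
\begin{equation}\label{integr}
\varphi_z(\tau)^2\notin L^1(\sigma),\qquad (1+|z|)^{-1}\varphi_z(\tau)^2\in L^1(\sigma).
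\end{equation}
For fixed $r>0$ (see \cite[Section~2]{Ko84}),
\begin{equation}\label{infty}
\varphi_{-r^2}(t)=(c(-ir)+o(1))\,e^{(r-\rho)t},\quad t\to+\infty .
\end{equation}

The Jacobi transform is $\J u(z)=\int_0^\infty u\,\varphi_z\,d\mu$. Let $\mathcal C_r$ be the space of even $C^\infty$ functions supported in $[-r,r]$, and let $\mathcal C=\bigcup_r\mathcal C_r$. Let $\mathcal E^r$ (respectively, $\mathcal S^r$) be the space of entire functions $h$ such that
\[
|h(\lambda^2)|\le C_l(1+|\lambda|)^le^{r|\mathrm{Im}\,\lambda|},\quad\lambda\in\mathbb C,
\]
for some (respectively, every) $l\in\mathbb Z$. By \eqref{bound}, the functions \eqref{rep} belong to $\mathcal E^{2\tau}$.

The Paley--Wiener, inversion, and Plancherel theorems hold for all $\alpha>-1$, $\beta\in\R$; see \cite{Ko75} and \cite[Section~2]{Ko84}. They say that $\J$ maps $\mathcal C_r$ bijectively onto $\mathcal S^r$, that
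\[
u(t)=\int\J u(z)\,\varphi_z(t)\,d\sigma(z),\quad u\in\mathcal C,
\]
and that $\J$ extends to a unitary map of $L^2(\mu)$ onto $L^2(\sigma)$. In particular, \eqref{rep} gives $\int u\,d\nu=\int f\,\J u\,d\sigma$ for $u\in\mathcal C$, so $f$ determines $\nu$. The operator $D$ is essentially self-adjoint on $\mathcal C$, and $\J$ turns its closure into multiplication by $z$.

We also need classical Sturm--Liouville theory. The zeros $z_k(T)$ are simple and exceed $-\rho^2$. They are the eigenvalues of $D$ on $[0,T]$ with the Dirichlet condition at $T$, and the functions $\varphi_{z_k(T)}$ form an orthogonal basis of $L^2([0,T],\mu)$. Each $z_k(T)$ is continuous and decreasing in $T$. By the min--max principle, $z_k(T)\downarrow E_k$ as $T\to\infty$ for $k\le N$.

\begin{lem}\label{lem-heat}
The heat kernel $e_\eps(t)=\int e^{-\eps z}\varphi_z(t)\,d\sigma(z)$ is nonnegative. For $0<\delta<T$ and every $l\in\N$, we have $\max_{[\delta,T]}e_\eps=O(\eps^l)$ as $\eps\to0$.
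\end{lem}

\begin{proof}
The quadratic form of $D+\rho^2$ is $\int|u'|^2\,d\mu$, so $e^{-\eps D}$ preserves positivity by the Beurling--Deny criterion \cite[\S\,1.3]{Da89}. Thus $\int e^{-\eps z}\J u(z)\varphi_z(t)\,d\sigma\ge0$ for $0\le u\in\mathcal C_r$. Take $\int u\,d\mu=1$ and let $r\to0$. By \eqref{bound} and dominated convergence, $e_\eps\ge0$.

Next, write
\[
e^{-\eps z}=(\pi\eps)^{-1/2}\int_0^\infty e^{-s^2/(4\eps)}\cos(s\sqrt z)\,ds
\]
and split the integral using a cutoff from $\mathcal C_\delta$ that equals $1$ near the origin. The inner part belongs to $\mathcal S^\delta$, so its inverse transform vanishes for $t\ge\delta$. Integration by parts shows that the outer part is $O(\eps^l(1+|z|)^{-l})$ on $[-\rho^2,\infty)$ for every $l$. It remains to use \eqref{bound}.
\end{proof}

\subsection*{A quadrature inequality}
The following one-sided form of the Gauss quadrature formula of Gorbachev and Ivanov \cite{GI15} is enough for our purposes. Put $\gamma_k(T)=\bigl(\int_0^T\varphi_{z_k(T)}^2\,d\mu\bigr)^{-1}$.

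\begin{lem}\label{lem-quad}
Let $h\in\mathcal E^{2\tau}\cap L^1(\sigma)$ be real on $\R$ and nonpositive for all large $z$. Then
\[
\int h\,d\sigma\le\sum_{k=1}^\infty\gamma_k(\tau)\,h(z_k(\tau)).
\]
\end{lem}

\begin{proof}
Let $\sigma_T=\sum_k\gamma_k(T)\delta_{z_k(T)}$. If $q\in\mathcal S^T$ is real on $\R$, then $q=\J u$ with $u\in\mathcal C_T$. Parseval's identities on $[0,\infty)$ and on $[0,T]$ give
\begin{equation}\label{pars}
\int q^2\,d\sigma=\int u^2\,d\mu=\int q^2\,d\sigma_T .
\end{equation}
Fix $\phi\in\mathcal S^1$, real on $\R$, with $\phi(0)=1$. For $0<\eps\le1$ set $\phi_\eps(z)=\phi(\eps^2z)\in\mathcal S^\eps$ and $T=\tau+2\eps$. We have
\[
\phi_\eps^2\cos(s\sqrt z)=2\bigl(\phi_\eps\cos(s\sqrt z/2)\bigr)^2-\phi_\eps^2 .
\]
So, by \eqref{pars}, this function has the same integral against $\sigma$ and $\sigma_T$ when $0\le s\le2\tau+2\eps$. By the classical Paley--Wiener theorem,
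\[
h(z)\phi_\eps(z)^2=\int_0^{2\tau+2\eps}H(s)\cos(s\sqrt z)\,ds
\]
with a smooth $H$. Fubini's theorem now yields $\int h\phi_\eps^4\,d\sigma=\int h\phi_\eps^4\,d\sigma_{\tau+2\eps}$.

Let $\eps\to0$. The left side tends to $\int h\,d\sigma$. On the right, the $k$-th term tends to $\gamma_k(\tau)h(z_k(\tau))$. Since $z_k(\tau+2\eps)\ge z_k(\tau+2)$, the terms are nonpositive from some index on, and this index does not depend on $\eps$. Fatou's lemma completes the proof.
\end{proof}

\subsection*{Translates of truncated powers}
For $j\in\N$ and $0<v<\tau$, let
\[
H_{j,v}(t)=\frac{(\sinh^2v-\sinh^2t)^{j-1}}{(j-1)!}\quad\text{for }0\le t<v,\qquad H_{j,v}(t)=0\quad\text{for }t\ge v.
\]
For $|x-\tau|<v$ put
\[
X=\cosh\tau\cosh x,\qquad Y=\sinh\tau\sinh x,\qquad V=\cosh v .
\]
Then $X-Y<V$ and $V^2<X^2-Y^2=\cosh^2\tau+\sinh^2x$. So $X,Y,V$ are the sides of a triangle whose angle opposite to $X$ is obtuse. Let $\vartheta\in(0,\pi/2)$ be the angle opposite to $Y$, and let $a+ib=(X/V)e^{i\vartheta}$. The laws of cosines and sines give
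\begin{equation}\label{triangle}
a=\frac{X^2+V^2-Y^2}{2V^2}>1,\qquad \sin\vartheta\le\frac YX=\tanh\tau\tanh x .
\end{equation}
With $\zeta=a+ib\eta$ and principal branches of the powers, define
\begin{equation}\label{Kj}
K_j(x,v)=\frac{\Gamma(\alpha+1)\,b\,(Vb)^{2\alpha+2j-2}}{2\pi\,\Gamma(\alpha+j)\,Y^{2\alpha}}\int_{-1}^1(1-\eta^2)^{\alpha+j-1}\zeta^{-\alpha-\beta-j}(\zeta-1)^{-j}\,d\eta .
\end{equation}
The integral is real, by the symmetry $\eta\mapsto-\eta$. For $|x-\tau|\ge v$ we set $K_j(x,v)=0$.

\begin{lem}\label{lem-kernel}
For all $\alpha>-1$, $\beta\in\R$, $j\in\N$, $0<v<\tau$, and $z\in\mathbb C$,
\begin{equation}\label{mixed}
\varphi_z(\tau)\,\J H_{j,v}(z)=\int_0^\infty K_j(x,v)\,\varphi_z(x)\,d\mu(x).
\end{equation}
\end{lem}

\begin{proof}
First let $\alpha>\beta>1$. The product formula of Flensted-Jensen and Koornwinder \cite{FK73}, \cite[Section~7]{Ko84} reads
\[
\varphi_z(t_1)\varphi_z(t_2)=\int K(t_1,t_2,t_3)\varphi_z(t_3)\,d\mu(t_3).
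\]
Here $K$ is symmetric, vanishes unless $|t_1-t_2|<t_3<t_1+t_2$, and in that region equals
\[
\frac{2^{-2\rho}\Gamma(\alpha+1)}{\sqrt\pi\,\Gamma(\alpha+\frac12)}\,
\frac{(\prod_i\cosh t_i)^{\alpha-\beta-1}}{(\prod_i\sinh t_i)^{2\alpha}}\,(1-B^2)^{\alpha-\frac12}
F\Bigl(\alpha+\beta,\alpha-\beta;\alpha+\frac12;\frac{1-B}2\Bigr),
\]
where $B=(\sum_i\cosh^2t_i-1)/(2\prod_i\cosh t_i)$. By the symmetry of $K$, formula \eqref{mixed} will follow from
\begin{equation}\label{TH}
K_j(x,v)=\int H_{j,v}(t)\,K(\tau,x,t)\,d\mu(t).
\end{equation}
Both sides vanish for $|x-\tau|\ge v$, so let $|x-\tau|<v$.

At the point $(\tau,x,v)$ we have $B=\cos\vartheta$. By Laplace's integral for Legendre functions \cite[\S\,3.7]{Er53}, the hypergeometric factor in $K$ equals
\[
\frac{\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(\alpha)}\int_{-1}^1(1-\eta^2)^{\alpha-1}(\cos\vartheta+i\eta\sin\vartheta)^{-\alpha-\beta}\,d\eta .
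\]
Since $Vb=X\sin\vartheta$, this gives $K(\tau,x,v)\,d\mu(v)=K_0(x,v)\,d(V^2)$, where $K_0$ is defined by \eqref{Kj} with $j=0$.

Now put
\[
Q(\zeta)=V^2\bigl((\zeta-a)^2+b^2\bigr)=V^2\zeta(\zeta-1)-(X^2-Y^2)\zeta+X^2 .
\]
Then \eqref{Kj} becomes
\[
K_j(x,v)=\frac{\Gamma(\alpha+1)}{2\pi i\,\Gamma(\alpha+j)\,Y^{2\alpha}}\int_{a-ib}^{a+ib}\zeta^{-\alpha-\beta-j}(\zeta-1)^{-j}Q(\zeta)^{\alpha+j-1}\,d\zeta .
\]
The integrand vanishes at the endpoints, and $\partial Q/\partial(V^2)=\zeta(\zeta-1)$. Hence $\partial K_j/\partial(V^2)=K_{j-1}$ for $j\ge1$. Moreover, $K_j\to0$ as $v\downarrow|x-\tau|$, because $b\to0$ and $a\to X/(X-Y)>1$. Integrating $j$ times with respect to $V^2$, we obtain \eqref{TH}.

Finally, both sides of \eqref{mixed} are holomorphic in $(\alpha,\beta)$ for $\mathrm{Re}\,\alpha>-1$, $\beta\in\mathbb C$. For the left side this is clear. On the right side, $x$ stays in a compact subset of $(0,\infty)$, the number $a-1$ is bounded away from zero, and
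\[
b^2\asymp1-\cos\vartheta=\frac{(V-\cosh(\tau-x))(\cosh(\tau+x)-V)}{2XV}\asymp v-|x-\tau| .
\]
Thus $K_j=O\bigl((v-|x-\tau|)^{\mathrm{Re}\,\alpha+j-1/2}\bigr)$ locally uniformly in $(\alpha,\beta)$, and this bound is integrable. The lemma follows by analytic continuation.
\end{proof}

\begin{lem}\label{lem-pos}
Let $\alpha>-1$, $\beta\le0$, and $0<v<\tau$.

\textup{(a)} If $|\beta|\le\alpha+2j+1$, then $K_j(x,v)\ge0$ for all $x$.

\textup{(b)} If $(|\beta|-\alpha-2)\arcsin(\tanh\tau\tanh x)\le\pi/2$, then $K_1(x,v)\ge0$.
\end{lem}

\begin{proof}
Put $n=\alpha+j$ and $\kappa=|\beta|-n$. Then $n>j-1$ and $\kappa\ge-n$, and the hypothesis of (a) says that $\kappa\le j+1$. Write
\[
I[\Phi]=\int_{-1}^1(1-\eta^2)^{n-1}\Phi(a+ib\eta)\,d\eta .
\]
We must show that $I[\zeta^\kappa(\zeta-1)^{-j}]\ge0$. We first claim that
\begin{equation}\label{basic}
I[\zeta^{-r_1}(\zeta-1)^{-r_2}]>0\quad\text{if}\quad r_1,r_2\ge0,\quad r:=r_1+r_2\le2n+1 .
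\end{equation}
Let $0\le u\le1$ and $y=b/(a-u)$. The binomial series, analytic continuation in $y$, and Pfaff's transformation give
\begin{align*}
\frac{(a-u)^r}{\mathrm B(\frac12,n)}\,I[(\zeta-u)^{-r}]&=F\Bigl(\frac r2,\frac{r+1}2;n+\frac12;-y^2\Bigr)\\
&=(1+y^2)^{-\frac{r+1}2}F\Bigl(\frac{2n+1-r}2,\frac{r+1}2;n+\frac12;\frac{y^2}{1+y^2}\Bigr).
\end{align*}
This is positive, since the last series has nonnegative coefficients. That proves \eqref{basic} when $r_1r_2=0$. Otherwise we use in addition the identity
\[
\zeta^{-r_1}(\zeta-1)^{-r_2}=\frac1{\mathrm B(r_1,r_2)}\int_0^1(1-u)^{r_1-1}u^{r_2-1}(\zeta-u)^{-r}\,du .
\]
We also note that, for $0\le\eta\le1$,
\begin{equation}\label{args}
0\le\arg\zeta\le\arg(\zeta-1)<\pi/2,\qquad\arg\zeta\le\vartheta .
\end{equation}

\emph{Case $\kappa\le0$.} Here $j-\kappa\le j+n<2n+1$, so \eqref{basic} applies.

\emph{Case $\kappa>0$, $j=1$.} By \eqref{args}, for $\eta\ge0$ the argument of $\zeta^\kappa(\zeta-1)^{-1}$ is greater than $-\pi/2$ and at most $(\kappa-1)\arg\zeta$. So the real part is nonnegative if $(\kappa-1)\vartheta\le\pi/2$. This holds when $\kappa\le2$. By \eqref{triangle}, it also holds under the hypothesis of (b).

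\emph{Case $0<\kappa\le j+1$, $j\ge2$.} Write $\kappa=l-\delta$ with an integer $l\le j+1$ and $0\le\delta<1$. Then
\[
\zeta^\kappa(\zeta-1)^{-j}=\sum_{k=0}^l\binom lk\zeta^{-\delta}(\zeta-1)^{k-j}.
\]
For $k\le j$ we have $\delta+j-k<j+1\le2j-1<2n+1$, so \eqref{basic} applies to these terms. The only other possible term is $\zeta^{-\delta}(\zeta-1)$, and its real part is positive by \eqref{args}.
\end{proof}

\section{Zeros of polynomials in eigenfunctions}\label{sec-S}

Let $\mathcal W$ be the class of weights $w(t)=t^dw_1(t)$, $t>0$, where $d>-1$ and $w_1$ is even, positive, and real analytic on $\R$. For $w\in\mathcal W$ put $Mu=-w^{-1}(wu')'$, and let $\psi_\xi$ be the even analytic solution of $M\psi=\xi\psi$, $\psi(0)=1$. The Jacobi weight $\Delta$ belongs to $\mathcal W$, and for it $\psi_\xi=\varphi_{\xi-\rho^2}$.

Fix $\tau>0$. The zeros $0<\xi_1<\xi_2<\cdots$ of $\xi\mapsto\psi_\xi(\tau)$ are simple. By the oscillation theorem, the number of zeros of $\psi_\xi$ in $(0,\tau)$ equals the number of $\xi_k<\xi$. We write $Z(u)$ and $Z^\circ(u)$ for the numbers of zeros of $u$ in $(0,\tau]$ and in $(0,\tau)$, counted with multiplicity.

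Let $u$ be even, real analytic, and nonconstant. The function $wu'$ vanishes at the origin, so two applications of Rolle's theorem give
\begin{equation}\label{rolle}
Z(Mu)\ge Z(u)-1,\qquad
Z^\circ(Mu)\ge\begin{cases}Z^\circ(u)&\text{if }u(\tau)=0,\\ Z^\circ(u)+1&\text{if }u(\tau)=u'(\tau)=0.\end{cases}
\end{equation}

The next lemma is Sturm's theorem. As our weights may be unbounded, we include a proof by Liouville's method; cf.\ \cite{BH20}.

\begin{lem}\label{lem-sturm}
Let $u=\sum_{k=1}^ma_k\psi_{\xi_k}\not\equiv0$, and let $i$ be the least index with $(M^iu)'(\tau)\ne0$. Then $u$ has a zero of multiplicity $2i+1$ at $\tau$, and $Z^\circ(u)+i\le m-1$.
\end{lem}

\begin{proof}
All the functions $M^lu$ vanish at $\tau$, and $M$ lowers the multiplicity of a multiple zero by exactly two. This gives the first assertion. By \eqref{rolle}, $Z^\circ(M^lu)\ge Z^\circ(u)+i$ for $l\ge i$.

Let $r$ be the largest index with $a_r\ne0$. Then $\xi_r^{-l}M^lu\to a_r\psi_{\xi_r}$ in $C^1[0,\tau]$. The limit has exactly $r$ zeros in $[0,\tau]$, all simple. So for large $l$ we have $Z(M^lu)\le r$, whence $Z^\circ(M^lu)\le r-1\le m-1$.
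\end{proof}

As in \cite{GIT20,GIT24}, we consider the polynomial
\[
p_m=\sum_{k=1}^mB_k\psi_{\xi_k},\qquad B_k=-\frac{A_k}{w(\tau)\psi_{\xi_k}'(\tau)},\qquad A_k=\prod_{\substack{1\le j\le m\\ j\ne k}}\frac1{\xi_j-\xi_k}.
\]
The following properties were established there for the Bessel and Jacobi weights.

\begin{lem}\label{lem-pm}
We have $B_k>0$, $p_m>0$ on $[0,\tau)$, and $p_m$ has a zero of multiplicity $2m-1$ at $\tau$. Every polynomial $\sum_{k=1}^ma_k\psi_{\xi_k}$ with $Z\ge2m-1$ is a multiple of $p_m$. Moreover,
\begin{equation}\label{Fm}
\int_0^\tau p_m\psi_\xi\,w\,dt=\frac{\psi_\xi(\tau)}{(\xi_1-\xi)\cdots(\xi_m-\xi)} .
\end{equation}
\end{lem}

\begin{proof}
The signs of $A_k$ and $\psi_{\xi_k}'(\tau)$ are $(-1)^{k-1}$ and $(-1)^k$. So $B_k>0$ and $p_m(0)>0$. Green's formula gives
\begin{equation}\label{green}
\int_0^\tau\psi_{\xi_k}\psi_\xi\,w\,dt=-w(\tau)\psi_{\xi_k}'(\tau)\,\frac{\psi_\xi(\tau)}{\xi_k-\xi},
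\end{equation}
and \eqref{Fm} follows from $\prod_k(\xi_k-\xi)^{-1}=\sum_kA_k(\xi_k-\xi)^{-1}$.

Expanding the last identity at infinity, we get $\sum_kA_k\xi_k^l=0$ for $0\le l\le m-2$. This means that $(M^lp_m)'(\tau)=0$ for these $l$. By Lemma~\ref{lem-sturm}, the multiplicity at $\tau$ is $2m-1$ and $Z^\circ(p_m)=0$.

Let $u\not\equiv0$ be a polynomial with $Z(u)\ge2m-1$. Lemma~\ref{lem-sturm} gives
\[
2m-1\le Z^\circ(u)+2i+1\le m+i,
\]
so $i=m-1$. Hence $\sum_ka_k\psi_{\xi_k}'(\tau)\xi_k^l=0$ for $0\le l\le m-2$. The solutions of this Vandermonde system form a one-dimensional space.
\end{proof}

For the Jacobi weight it is shown in \cite{GIT24} that $p_m$ decreases. We need considerably more.

\begin{lem}\label{lem-mono}
Let $w=\Delta$ and $p_m(t)=P(\sinh^2t)$. For $1\le j\le m$, the function $h_j(v)=(-1)^jP^{(j)}(\sinh^2v)$ is positive on $(0,\tau)$, and
\begin{equation}\label{mix}
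p_m(t)\chi_{[0,\tau]}(t)=\int_0^\tau H_{j,v}(t)\,h_j(v)\,d(\sinh^2v),\quad t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Let $s=\sinh^2t$ and $s_0=\sinh^2\tau$. By Lemma~\ref{lem-pm}, $P(s)\sim C(s_0-s)^{2m-1}$ as $s\to s_0$, with $C>0$. So \eqref{mix} is Taylor's formula at $s_0$, and $h_m>0$ just to the left of $\tau$. It suffices to show that $P^{(m)}$ has no zeros in $(0,s_0)$; the cases $j<m$ then follow by integration from $s_0$.

The differentiation formulas for the hypergeometric function \cite[(15.5.2), (15.5.9)]{DLMF} give
\[
\frac{d^m}{ds^m}\Bigl(s^{\alpha+m}(1+s)^{\beta+m}\frac{d^m\varphi_z}{ds^m}\Bigr)
=(-1)^m\Bigl(\frac{\rho+i\lambda}2\Bigr)_m\Bigl(\frac{\rho-i\lambda}2\Bigr)_m\,s^\alpha(1+s)^\beta\varphi_z .
\]
Put $U(s)=s^{\alpha+m}(1+s)^{\beta+m}P^{(m)}(s)$. Then $s^{-\alpha}(1+s)^{-\beta}U^{(m)}$ is a real linear combination of $\psi_{\xi_1},\dots,\psi_{\xi_m}$. Since $\alpha>-1$, we have $U^{(l)}(0)=0$ for $l\le m-1$. Also, $U^{(l)}(s_0)=0$ for $l\le m-2$.

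Suppose that $U$ has a zero in $(0,s_0)$. Applying Rolle's theorem with both endpoints, we find by induction that $U^{(l)}$ has at least $l+1$ distinct zeros in $(0,s_0)$ for $l\le m-1$. One more step, with the left endpoint only, gives $m$ zeros of $U^{(m)}$ in $(0,s_0)$. By Lemma~\ref{lem-sturm}, $U^{(m)}\equiv0$. The conditions at the origin then force $U\equiv0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-P}

We write $z_k=z_k(\tau)$ and $\gamma_k=\gamma_k(\tau)$. Let $\Pi_m$ be the set of real polynomials with leading term $(-z)^{m-1}$. The first lemma goes back to Logan; see also \cite{GIT20,GIT24}. The kernels used in those papers rely on $\alpha\ge-1/2$, and we replace them by the heat kernel.

\begin{lem}\label{lem-moment}
If $f\in\mathcal L_m(\tau)$ and $\Lambda_m(f)<\infty$, then
\begin{equation}\label{cond}
Pf\in L^1(\sigma)\quad\text{and}\quad\int Pf\,d\sigma\ge0\qquad\text{for all }P\in\Pi_m .
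\end{equation}
\end{lem}

\begin{proof}
In view of property (2) of the class, it is enough to take $P=(-z)^{m-1}$. Since $\nu\ge0$ near the origin, Lemma~\ref{lem-heat} gives
\[
\int e^{-\eps z}f\,d\sigma=\int e_\eps\,d\nu\ge-C\eps^m
\]
for small $\eps$. By Taylor's formula,
\[
e^{-y}-\sum_{k=0}^{m-2}\frac{(-y)^k}{k!}=\frac{(-y)^{m-1}}{(m-1)!}\,\omega(y),
\]
where $\omega$ is continuous and positive on $\R$ and $\omega(0)=1$. Using property (2), we obtain
\[
\int P(z)f(z)\,\omega(\eps z)\,d\sigma(z)\ge-C(m-1)!\,\eps .
\]
For $z>R:=\max\{\Lambda_m(f),0\}$ the integrand is nonpositive. Letting $\eps\to0$, we get from Fatou's lemma that $\int_{z>R}|Pf|\,d\sigma\le\int_{z\le R}Pf\,d\sigma$. This proves \eqref{cond}.
\end{proof}

\begin{lem}\label{lem-rigid}
Let $f\in\mathcal E^{2\tau}$ be real on $\R$, $f\not\equiv0$, and $\Lambda_m(f)\le z_m$. If \eqref{cond} holds, then $f=cf_m$ with $c>0$.
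\end{lem}

\begin{proof}
By Lemma~\ref{lem-quad},
\begin{equation}\label{sum}
\sum_{k=1}^\infty\gamma_kP(z_k)f(z_k)\ge0,\quad P\in\Pi_m .
\end{equation}
For $P_0=\prod_{k<m}(z_k-z)$, all terms of this sum are nonpositive. Hence $f(z_k)=0$ for $k\ge m$. For $k>m$ these zeros are multiple, since $f$ does not change sign on $(z_m,\infty)$. Taking $P=P_0\pm P_0/(z_l-z)$ in \eqref{sum}, we get $f(z_l)=0$ for $l<m$ as well. Thus $q=f/f_m$ is entire.

Let $r_l=(\pi l+\pi(2\alpha+1)/4)/\tau$. By \eqref{asym}, for large $l$,
\[
|\varphi_{\lambda^2}(\tau)|\ge C|\lambda|^{-\alpha-1/2}e^{\tau|\mathrm{Im}\,\lambda|}\quad\text{for }|\lambda|=r_l,\ \mathrm{Re}\,\lambda\ge0 .
\]
So $q$ grows at most polynomially on the circles $|z|=r_l^2$, and therefore $q$ is a polynomial. If $\deg q\ge1$, then $|P_0f|\ge C\varphi_z(\tau)^2$ for large $z$, which contradicts \eqref{integr}. Hence $q$ is a nonzero constant, and it is positive because $\Lambda_m(f)<\infty$.
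\end{proof}

We now prove the theorem in five steps.

\subsection*{Lower bound and uniqueness}
Clearly, $\Lambda_m(f_m)=z_m$. If $f\in\mathcal L_m(\tau)$ and $\Lambda_m(f)\le z_m$, then $f=cf_m$ with $c>0$, by Lemmas~\ref{lem-moment} and~\ref{lem-rigid}. So $L_m(\tau)\ge z_m$, and only the positive multiples of $f_m$ can give equality. To finish (i), it remains to prove \eqref{orth} and property (1) for $f_m$.

\subsection*{Moments of $f_m$}
Let $0\le k\le m-1$. By partial fractions, $z^kf_m$ is a linear combination of the functions $\varphi_z(\tau)^2/(z_l-z)$, $1\le l\le m$. These are $\sigma$-integrable by \eqref{integr}.

By \eqref{green}, $\varphi_z(\tau)/(z_l-z)$ is the Jacobi transform of a multiple of $\varphi_{z_l}\chi_{[0,\tau]}$. The latter function is continuous and vanishes at $\tau$. By \eqref{asym}, the inversion integral
\[
\int\frac{\varphi_z(\tau)\varphi_z(t)}{z_l-z}\,d\sigma(z)
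\]
converges uniformly for $t$ near $\tau$. Hence it vanishes at $t=\tau$, and \eqref{orth} follows.

\subsection*{Positive definiteness}
The function $f_m$ is bounded on $\supp\sigma$ and integrable, so $g_m=\J^{-1}f_m\in L^2(\mu)$. By \eqref{Fm} and \eqref{mix}, for $1\le j\le m$,
\[
f_m(z)=\int_0^\tau\varphi_z(\tau)\,\J H_{j,v}(z)\,h_j(v)\,d(\sinh^2v).
\]
Let $u\in\mathcal C$. We multiply by $\J u$, integrate against $\sigma$, and apply \eqref{mixed} and the inversion formula. Fubini's theorem is justified by \eqref{bound} and the rapid decay of $\J u$. The result is
\begin{equation}\label{gm}
\int g_mu\,d\mu=\int_0^\tau h_j(v)\Bigl(\int K_j(x,v)u(x)\,d\mu(x)\Bigr)d(\sinh^2v),
\end{equation}
where $h_j>0$ by Lemma~\ref{lem-mono}.

Since $K_j(x,v)=0$ for $x\ge2\tau$, we have $g_m=0$ a.e.\ on $(2\tau,\infty)$. Thus $f_m$ has the form \eqref{rep} with $d\nu=g_m\,d\mu$: the two entire functions agree $\sigma$-almost everywhere.

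Take $j=1$ in \eqref{gm}. By Lemma~\ref{lem-pos}(b), $g_m(x)\ge0$ for almost all $x$ with
\[
(|\beta|-\alpha-2)\arcsin(\tanh\tau\tanh x)\le\pi/2 .
\]
This set always contains a neighborhood of the origin. So $f_m\in\mathcal L_m(\tau)$, and (i) is proved. The first assertion of (iii) follows as well.

Now let $|\beta|\le\alpha+2m+1$ and take $j=m$ in \eqref{gm}. By Lemma~\ref{lem-pos}(a), $g_m\ge0$ a.e. This proves (ii).

\subsection*{Sharpness of the range}
Let $|\beta|>\alpha+2m+1$, that is, $\rho<-2m$. Then $N\ge m+1$ and $E_1=-\rho^2$. Fix $r$ with
\[
\max\{0,|\rho|-2m-2\}<r<|\rho|-2m,
\]
and put $z_*=-r^2$, so that $z_*>E_{m+1}$. Constants in this step do not depend on $\tau$.

We have $(\rho+r)/2\in(-m-1,-m)$ and $(\rho+r)/2-\beta>0$. So $c(-ir)$ is nonzero and has sign $(-1)^{m+1}$. By \eqref{infty}, there is $C_0>0$ such that $(-1)^m\varphi_{z_*}\le C_0$ on $[0,\infty)$. If $f_m$ is positive definite, then integrating this inequality against $\nu$ and using $\varphi_{E_1}\equiv1$, we get
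\begin{equation}\label{nec}
(-1)^mf_m(z_*)\le C_0\,f_m(E_1).
\end{equation}
We show that \eqref{nec} fails for large $\tau$.

For large $\tau$ we have $E_k\le z_k<z_*$ for $k\le m$. Hence, by \eqref{infty},
\begin{equation}\label{low}
(-1)^mf_m(z_*)=\frac{\varphi_{z_*}(\tau)^2}{\prod_{k\le m}(z_*-z_k)}\ge C_1e^{2(r+|\rho|)\tau},\qquad C_1>0 .
\end{equation}
To estimate $f_m(E_1)$, consider $u=\varphi_{z_1}$. It is positive on $[0,\tau)$ and satisfies
\[
-\Delta(t)u'(t)=(z_1-E_1)\int_0^tu\,d\mu .
\]
In particular, $u\le1$ on $[0,\tau]$. The measure $\mu$ is finite, and $\Delta(t)\asymp e^{-2|\rho|t}$ at infinity. Therefore
\[
1=u(0)-u(\tau)\le(z_1-E_1)\int_0^\tau\frac{\mu([0,t])}{\Delta(t)}\,dt\le C_2(z_1-E_1)e^{2|\rho|\tau}.
\]
Since $z_k-E_1\ge E_2-E_1>0$ for $k\ge2$, we obtain
\[
f_m(E_1)=\prod_{k\le m}(z_k-E_1)^{-1}\le C_3e^{2|\rho|\tau}.
\]
Together with \eqref{low}, this contradicts \eqref{nec} for large $\tau$.

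\subsection*{The strict inequality $L_m^+(\tau)>z_m$}
We always have $L_m^+(\tau)\ge z_m$. It remains to show that equality forces $f_m$ to be positive definite.

Let $f^{(n)}\in\mathcal L_m^+(\tau)$ and $\Lambda_m(f^{(n)})\to z_m$. We may assume that the representing measures are probability measures and converge weakly to a probability measure $\nu$ on $[0,2\tau]$. Then $f^{(n)}$ converges locally uniformly to the function $f$ given by \eqref{rep}. We have $f(-\rho^2)=1$ and $\Lambda_m(f)\le z_m$.

Let $P\in\Pi_m$. By Lemma~\ref{lem-moment}, $\int Pf^{(n)}\,d\sigma\ge0$ for large $n$. Also, $Pf^{(n)}\le0$ on a half-line that does not depend on $n$. By Fatou's lemma, $f$ satisfies \eqref{cond}. Lemma~\ref{lem-rigid} gives $f=cf_m$ with $c>0$, so $f_m$ is positive definite. Theorem~\ref{thm-main} is proved. \qed

\section{Number of zeros of positive definite functions}\label{sec-Z}

We return to a general weight $w\in\mathcal W$ and to the notation of Section~\ref{sec-S}. Fix $\Xi>0$. Since $(w\psi_\Xi')'=-\Xi w\psi_\Xi$, the positive zeros $\theta_1<\theta_2<\cdots$ of $\psi_\Xi\psi_\Xi'$ are alternately zeros of $\psi_\Xi$ and of $\psi_\Xi'$, starting with $\psi_\Xi$. Let $\mathcal P$ be the cone of functions
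\[
g(t)=\int_{[0,\Xi]}\psi_\xi(t)\,d\nu(\xi),\qquad\nu\ge0,\quad0<g(0)<\infty .
\]

\begin{thm}\label{thm-gen}
Suppose that $\psi_\Xi\psi_\Xi'$ has at least $n$ positive zeros. There is $G_n\in\mathcal P$ that is positive on $[0,\theta_n)$ and has a zero of multiplicity $n$ at $\theta_n$. Every $g\in\mathcal P$ with at least $n$ zeros in $[0,\theta_n]$, counted with multiplicity, is a positive multiple of $G_n$.
\end{thm}

The functions $G_n$ are those of \cite{GIT20,GIT24}; the new part is the last assertion. Its proof combines Liouville's iteration with Descartes' rule of signs.

\begin{proof}
Put $\tau=\theta_n$.

\emph{Odd case: $n=2m-1$.} Here $\tau$ is the $m$-th zero of $\psi_\Xi$, so $\Xi=\xi_m$. By Lemma~\ref{lem-pm}, we can take $G_n=p_m$. Let $g\in\mathcal P$ and $Z(g)\ge2m-1$. By the same lemma, it suffices to show that $\nu$ is concentrated on $\{\xi_1,\dots,\xi_m\}$.

For this purpose we may assume that $\nu$ has no mass at $0$. Indeed, $\psi_{-1}>0$, and the functions $\psi_\xi/\psi_{-1}$ are the eigenfunctions for the weight $w\psi_{-1}^2\in\mathcal W$ with eigenvalues $\xi+1$. Passing to this weight shifts $\nu$ and all $\xi_k$ by $1$ and preserves the zeros of $g$.

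Put
\[
g^{[l]}=M^lg=\int\xi^l\psi_\xi\,d\nu(\xi),\qquad\xi_*=\max\supp\nu\in(0,\xi_m].
\]
Then $g^{[l]}(0)>0$. As $l\to\infty$, the probability measures $\xi^l\,d\nu/g^{[l]}(0)$ converge weakly to $\delta_{\xi_*}$. So $g^{[l]}/g^{[l]}(0)\to\psi_{\xi_*}$ in $C^1[0,\tau]$. The limit has at most $m$ zeros in $[0,\tau]$, all simple. Hence $Z(g^{[l]})\le m$ for large $l$.

By \eqref{rolle}, the sequence $Z(g^{[l]})$ drops by at most one at each step, and it starts at $2m-1$ or above. So there are indices $l_0<l_1<\dots<l_{m-1}$ with
\[
Z(g^{[l_i]})=2m-1-i .
\]
Immediately to the right of $\tau$, the function $g^{[l_i]}$ therefore has sign $(-1)^{i+1}$. Thus
\begin{equation}\label{signs}
(-1)^ig^{[l_i]}(\tau)\le0,\quad i=0,\dots,m-1 .
\end{equation}

Choose a nonzero real polynomial $R(\xi)=\sum_{i=0}^{m-1}c_i\xi^{l_i}$ that vanishes at $\xi_1,\dots,\xi_{m-1}$. By Descartes' rule, these zeros are simple, $R$ has no other positive zeros, and the coefficients alternate strictly. Normalize $R$ so that $(-1)^ic_i>0$. Then $R(\xi)$ and $\psi_\xi(\tau)$ have the same sign on $(0,\xi_m)$, that is,
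\[
R(\xi)\psi_\xi(\tau)>0\quad\text{for }\xi\in(0,\xi_m]\setminus\{\xi_1,\dots,\xi_m\}.
\]
On the other hand, \eqref{signs} gives
\[
\int R(\xi)\psi_\xi(\tau)\,d\nu(\xi)=\sum_{i=0}^{m-1}c_i\,g^{[l_i]}(\tau)\le0 .
\]
So $\nu$ is concentrated on $\{\xi_1,\dots,\xi_m\}$, as required.

\smallbreak
\emph{Even case: $n=2m$.} We use the auxiliary weight from \cite{GI15}. Let $W(t)=\int_0^tw$ and $\tilde w=W^2/w\in\mathcal W$, and mark by a tilde the objects associated with $\tilde w$. Direct differentiation shows that
\[
\tilde\psi_\xi(t)=\frac1{W(t)}\int_0^t\psi_\xi w\,ds,\qquad\psi_\xi'=-\xi\,\frac Ww\,\tilde\psi_\xi .
\]
So $\tau$ is the $m$-th zero of $\tilde\psi_\Xi$, and $\Xi=\tilde\xi_m$. Define
\[
G_n(t)=\int_t^\tau\frac Ww\,\tilde p_m\,ds=b_0+\sum_{k=1}^m\frac{\tilde B_k}{\tilde\xi_k}\,\psi_{\tilde\xi_k}(t),
\]
where $b_0$ is a constant. This function is positive on $[0,\tau)$ and has a zero of multiplicity $2m$ at $\tau$. Since $\int_0^\tau\psi_{\tilde\xi_k}w\,dt=W(\tau)\tilde\psi_{\tilde\xi_k}(\tau)=0$, we get $b_0W(\tau)=\int_0^\tau G_nw\,dt>0$. As $\psi_0\equiv1$, this shows that $G_n\in\mathcal P$.

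Now let $g\in\mathcal P$ and $Z(g)\ge2m$. Then $g$ is not constant, and
\[
g'=-\frac Ww\,\tilde g,\qquad\tilde g=\int\tilde\psi_\xi\,\xi\,d\nu(\xi)\in\tilde{\mathcal P}.
\]
By Rolle's theorem, $Z(\tilde g)\ge2m-1$. The odd case gives $\tilde g=c\tilde p_m$ with $c>0$. So $g'<0$ on $(0,\tau)$, and $Z(g)\ge2$ is possible only if $g(\tau)=0$. Hence $g=cG_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-zeros}]
Apply Theorem~\ref{thm-gen} with $w=\varphi_E^2\Delta$ and $\Xi=\gamma^2-E$. Then $\psi_\xi=\varphi_{E+\xi}/\varphi_E$, and the class \eqref{gclass} is $\varphi_E\mathcal P$. All the $\theta_n$ exist, because $\varphi_{\gamma^2}$ oscillates at infinity.
\end{proof}

\begin{rem}
For $w(t)=t^{2\alpha+1}$, $\alpha>-1$, and $\Xi=\gamma^2$, we get $\theta_{2m-1}=q_{\alpha,m}/\gamma$ and $\theta_{2m}=q_{\alpha+1,m}/\gamma$, where $q_{\alpha,m}$ is the $m$-th positive zero of $J_\alpha$. With $\alpha=d/2-1$, this is the least possible radius of the $n$-th zero sphere, counted with multiplicity, of a radial positive definite function on $\R^d$ with spectrum in the ball of radius $\gamma$. For $d=1$ we recover Logan's value $\pi n/(2\gamma)$.
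\end{rem}

\begin{thebibliography}{99}

\bibitem{BH20}
P.~B\'erard and B.~Helffer, \emph{Sturm's theorem on zeros of linear combinations of eigenfunctions}, Expo. Math. \textbf{38} (2020), 27--50.

\bibitem{CIR24}
E.~Carneiro, T.~Ismoilov, and A.~P.~Ramos, \emph{Sign uncertainty and de Branges spaces}, arXiv:2408.01186.

\bibitem{CC18}
H.~Cohn and M.~de~Courcy-Ireland, \emph{The Gaussian core model in high dimensions}, Duke Math. J. \textbf{167} (2018), 2417--2455.

\bibitem{Da89}
E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{Er53}
A.~Erd\'elyi, W.~Magnus, F.~Oberhettinger, and F.~G.~Tricomi, \emph{Higher Transcendental Functions}, Vol.~I, McGraw-Hill, 1953.

\bibitem{FK73}
M.~Flensted-Jensen and T.~H.~Koornwinder, \emph{The convolution structure for Jacobi function expansions}, Ark. Mat. \textbf{11} (1973), 245--262.

\bibitem{GI15}
D.~V.~Gorbachev and V.~I.~Ivanov, \emph{Gauss and Markov quadrature formulae with nodes at zeros of eigenfunctions of a Sturm--Liouville problem, which are exact for entire functions of exponential type}, Sb. Math. \textbf{206} (2015), 1087--1122.

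\bibitem{GI17}
D.~V.~Gorbachev and V.~I.~Ivanov, \emph{Some extremal problems for the Fourier transform over the eigenfunctions of the Sturm--Liouville operator}, Chebyshevskii Sb. \textbf{18} (2017), no.~2, 34--53.

\bibitem{GI23}
D.~V.~Gorbachev and V.~I.~Ivanov, \emph{Logan--Hermite extremal problems for entire functions of exponential type}, Math. Notes \textbf{113} (2023), 143--148.

\bibitem{GIOS18}
D.~V.~Gorbachev, V.~I.~Ivanov, E.~P.~Ofitserov, and O.~I.~Smirnov, \emph{The second Logan extremal problem for the Fourier transform over the eigenfunctions of the Sturm--Liouville operator}, Chebyshevskii Sb. \textbf{19} (2018), no.~1, 57--78.

\bibitem{GIT20}
D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov, \emph{Uncertainty principles for eventually constant sign bandlimited functions}, SIAM J. Math. Anal. \textbf{52} (2020), 4751--4782; arXiv:1904.11328.

\bibitem{GIT24}
D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov, \emph{Logan's problem for Jacobi transforms}, arXiv:2112.05802.

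\bibitem{GIT25}
D.~V.~Gorbachev, V.~I.~Ivanov, and S.~Yu.~Tikhonov, \emph{Chebyshev systems and Sturm oscillation theory for discrete polynomials}, arXiv:2501.02358.

\bibitem{Jo01}
D.~S.~Jones, \emph{Asymptotics of the hypergeometric function}, Math. Methods Appl. Sci. \textbf{24} (2001), 369--389.

\bibitem{Ko75}
T.~H.~Koornwinder, \emph{A new proof of a Paley--Wiener type theorem for the Jacobi transform}, Ark. Mat. \textbf{13} (1975), 145--159.

\bibitem{Ko84}
T.~H.~Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in: Special Functions: Group Theoretical Aspects and Applications, Reidel, Dordrecht, 1984, 1--85.

\bibitem{Lo83a}
B.~F.~Logan, \emph{Extremal problems for positive-definite bandlimited functions. I. Eventually positive functions with zero integral}, SIAM J. Math. Anal. \textbf{14} (1983), 249--252.

\bibitem{Lo83b}
B.~F.~Logan, \emph{Extremal problems for positive-definite bandlimited functions. II. Eventually negative functions}, SIAM J. Math. Anal. \textbf{14} (1983), 253--257.

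\bibitem{Lo83c}
B.~F.~Logan, \emph{Extremal problems for positive-definite bandlimited functions. III. The maximum number of zeros in an interval $[0,T]$}, SIAM J. Math. Anal. \textbf{14} (1983), 258--268.

\bibitem{DLMF}
\emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\end{thebibliography}

\end{document}
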